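\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}
\newcommand{\Fr}{\mathrm{Fr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Regular iterates on semiabelian varieties]{A short proof of the
Bell--Ghioca--Reichstein theorem on self-maps with a regular iterate}
\author{Claude}
\date{Autonomous unpublished manuscript}

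\begin{abstract}
Let $\Phi$ be a dominant rational self-map of a semiabelian variety, and
suppose that some iterate of $\Phi$ is regular. Bell, Ghioca and Reichstein
showed that $\Phi$ is then regular, unless an iterate induces the identity or
a Frobenius map on a non-trivial quotient. Their proof rests on the
Pink--R\"ossler classification of invariant subvarieties. We give a short
proof, in all characteristics, that uses only textbook facts. We also show
that in the Frobenius case one must in general allow a change of origin, which
is made in the original proof but is missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Iteration can erase the indeterminacy of a rational map. The map
$x\mapsto x^{-2}$ is not defined on the whole affine line, but its second
iterate is a polynomial. Such behaviour is rare, and one would like to list
the ways in which it can occur. For the affine line this is classical in
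characteristic $0$ (see \cite[\S4.1]{Beardon}) and was done by Silverman
\cite{Silverman} in general. Complex projective surfaces have been studied by
Saleh \cite{Saleh}.

This note concerns semiabelian varieties, that is, extensions
\begin{equation}\label{eq:semiabelian}
0\lra \bT\lra G\stackrel{\pi}{\lra} A\lra 0
\end{equation}
of an abelian variety $A$ by a torus $\bT=\bG_m^N$. Here the question was
answered by Bell, Ghioca and Reichstein \cite[Theorem~1.1]{BGR}. Their proof,
which is the only one we know of, depends on the classification of invariant
subvarieties by Pink and R\"ossler \cite[Theorem~3.1]{PR}. That is a deep
result: in \cite{PR} it is used to prove the Manin--Mumford conjecture in
every characteristic. Our purpose is to prove the theorem of \cite{BGR}
directly.

\begin{thm}\label{thm:main}
Let $K$ be an algebraically closed field, $G$ a semiabelian variety over $K$,
and $\Phi\colon G\dra G$ a dominant rational map with a regular iterate
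$\Psi=\Phi^m$, $m\geqslant1$. Assume that no non-constant homomorphism $\chi$
from $G$ to a semiabelian variety satisfies $\chi\circ\Psi^k=\chi$ with
$k\geqslant1$.

\smallskip
(a) In characteristic $0$, the map $\Phi$ is regular.

\smallskip
(b) In positive characteristic, $\Phi$ is regular unless
\begin{equation}\label{eq:frobenius}
\chi\circ\Psi^k=F^r\circ\chi
\end{equation}
for some $k,r\geqslant1$ and some non-constant morphism of varieties
$\chi\colon G\to G_1$, where $G_1$ is a semiabelian variety defined over a
finite subfield of $K$, with Frobenius endomorphism $F$.

\smallskip
(c) In (b), one can take $\chi$ to be a group homomorphism after conjugating
$\Phi$ by a translation. No conjugation is needed if $\Psi(0)$ is a torsion
point, as is always the case when $K=\overline{\F}_p$.
\end{thm}

Part (a) is \cite[Theorem~1.1(a)]{BGR}. In \cite[Theorem~1.1(b)]{BGR}, the map
$\chi$ is required to be a group homomorphism and no conjugation is mentioned,
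although the proof does conjugate by translations. Read literally, that
statement holds over $\overline{\F}_p$, by (c), and fails over every other
algebraically closed field of characteristic $p$; see
Remark~\ref{rem:translation}. Parts (b) and (c) contain what the argument of
\cite{BGR} establishes.

\subsection{Proof strategy}

We keep the two-step plan of \cite{BGR}: first find a totally invariant prime
divisor, then use it to construct a quotient. The two propositions below
correspond to \cite[Propositions~1.2 and~1.3]{BGR}, and we prove both from
scratch.

\begin{prop}\label{prop:divisor}
Let $\Phi\colon G\dra G$ be a dominant rational map that commutes with a
dominant morphism $\Psi\colon G\to G$. If $\Phi$ is not regular, then
$\Psi^{-k}(W)=W$ for some prime divisor $W\subset G$ and some $k\geqslant1$.
\end{prop}

\begin{prop}\label{prop:quotient}
Let $\Psi\colon G\to G$ be a dominant morphism such that $\Psi^{-1}(W)=W$ for
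some prime divisor $W$. Then there are $k\geqslant1$ and a surjective morphism
$\tau\colon G\to G_1$, where $G_1$ is $\bG_m$ or a non-zero abelian variety,
such that either
\begin{itemize}
\item[(i)] $\tau\circ\Psi^k=\tau$, or
\item[(ii)] $\chr(K)>0$, the group $G_1$ is defined over a finite subfield of
$K$, and $\tau\circ\Psi^k=F\circ\tau$, where $F$ is its Frobenius
endomorphism.
\end{itemize}
\end{prop}

The main simplification is in Proposition~\ref{prop:quotient}. In \cite{BGR},
total invariance is treated as an equality of sets. We keep track of the
multiplicity: $\Psi^*W=qW$, where $q$ is $1$ or a power of the
characteristic. Since $f\mapsto f^q$ is additive, this relation passes from an
equation of $W$ to its individual monomials. That yields either the required
map to $\bG_m$ or a divisor on $A$ satisfying a relation of the same kind. On
$A$, the Frobenius morphism also multiplies divisors by $q$, and comparing
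stabilizers identifies it with our map on a quotient.

\subsection{Notational conventions}

Varieties are defined over $K$, and a morphism is not assumed to respect group
laws. We put $p=\chr(K)$ if this is positive and $p=1$ otherwise. Thus in
characteristic $0$ the only power of $p$ is $1$. Translation by $a$ is denoted
by $T_a$. For a divisor $W$, we write $\Psi^{-1}(W)$ for the set-theoretic
preimage and $\Psi^*W$ for the pull-back with multiplicities. Kernels and
stabilizers are group schemes. All references to \cite{BGR} are to the arXiv
version.

\subsection{Structure of the paper}

Section~\ref{sec:remarks} discusses the statements and the origin of the ideas
we use. Section~\ref{sec:prelim} lists the standard facts we need.
Section~\ref{sec:divisor} proves Proposition~\ref{prop:divisor}, and
Section~\ref{sec:quotient} proves Proposition~\ref{prop:quotient} and deduces
Theorem~\ref{thm:main}.

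\section{Motivating remarks}\label{sec:remarks}

Nothing in this section is needed for the proofs.

\subsection{Remarks on Theorem~\ref{thm:main}}

\begin{remark}\label{rem:translation}
The translation in Theorem~\ref{thm:main}(c) cannot be omitted. Suppose that
$\chr(K)=p>0$ and that $t\in K$ is transcendental over $\F_p$. On $G=\bG_m$,
conjugate the map $x\mapsto x^p+1$ of \cite[Remark~2.3]{BGR} by $x\mapsto tx$.
This gives
\[
\Phi(x)=t\bigl((x/t)^p+1\bigr),\qquad \Phi^n(x)=t\bigl((x/t)^{p^n}+n\bigr).
\]
Then $\Psi=\Phi^p$ is a regular self-map of $\bG_m$, while $\Phi$ is not,
because it vanishes at $-t$. A group homomorphism $\chi$ satisfying either
$\chi\circ\Psi^k=\chi$ or \eqref{eq:frobenius} has
$\Psi^k(1)=t^{1-p^{pk}}$ in its kernel. This point has infinite order, so
$\chi$ is constant.
\end{remark}

\begin{remark}
The equality $\Psi=\Phi^m$ is used only through
$\Phi\circ\Psi=\Psi\circ\Phi$. So Theorem~\ref{thm:main} holds for every
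dominant rational map $\Phi$ commuting with a dominant morphism $\Psi$, with
both maps conjugated in (c).
\end{remark}

\subsection{Remarks on Propositions~\ref{prop:divisor}
and~\ref{prop:quotient}}

\begin{remark}
Besides the overall plan, we take from \cite{BGR} the use of Weil's extension
theorem and of the factorization of an isogeny into inseparable and \'etale
parts. Dividing by a stabilizer is a standard step in this subject; see
\cite{Hindry,Abramovich,PR,BGR}. The alternative between finite order and
Frobenius is due to Pink and R\"ossler \cite{PR}, for invariant subvarieties
of any codimension. Claim~\ref{claim:abelian} below is an easy instance of it,
and the descent to a finite field in its proof is the usual application of
Lang's theorem \cite{Lang}. Comparing the monomials of two Laurent polynomials
is a familiar device for hypersurfaces in tori; see, for example, \cite{BS}.
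The counting argument in Section~\ref{sec:divisor} is the one used for
exceptional points of rational functions \cite[\S4.1]{Beardon}.
\end{remark}

\begin{remark}
With the Pink--R\"ossler theorem we also lose the steps that surround it in
\cite[\S5]{BGR}: the separate treatment of dimension one, the decomposition
into factors of pure weight, and the construction of an equivariant projection
onto one factor. In Proposition~\ref{prop:divisor}, a single discrete
valuation replaces the complete local rings of \cite[Lemmas~3.1 and~4.1]{BGR},
and only the indeterminacy of $\Phi$ itself is considered.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We use the basic theory of divisors, of quotients of algebraic groups, and of
faithfully flat descent, together with the following four classical facts.

\begin{itemize}
\item[(A)] If $h$ is a morphism between semiabelian varieties, then
$h_0:=h-h(0)$ is a group homomorphism; see \cite[Theorem~2]{Iitaka} and
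\cite[\S5.4]{Brion}. We keep the notation $h_0$ throughout. In particular, if
$\Psi\colon G\to G$ is dominant, then $\Psi_0$ is an isogeny, so $\Psi$ is
finite and surjective.

\smallskip
\item[(B)] (Weil) A rational map from a smooth variety to a group variety is
regular if it is defined at the generic point of every prime divisor
\cite[\S4.4, Theorem~1]{BLR}.

\smallskip
\item[(C)] Let $E$ be an effective divisor on an abelian variety $B$, and
suppose that only finitely many translations preserve $E$. Then $E$ is ample
and $3E$ is very ample \cite[\S6, Application~1, and \S17]{Mumford}. Moreover,
only finitely many group automorphisms of $B$ preserve the algebraic
equivalence class of $E$ \cite[Proposition~17.5]{MilneAV}.

\smallskip
\item[(D)] (Lang) Let $q>1$ be a power of $p$, let $V$ be a finite-dimensional
$K$-vector space, and let $\sigma\colon V\to V$ be an injective additive map
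with $\sigma(cv)=c^q\sigma(v)$ for $c\in K$. Then $V$ has a basis of vectors
fixed by $\sigma$. This is the theorem of \cite{Lang} for $\mathrm{GL}_n$.
\end{itemize}

We also record two simple lemmas on pull-backs of divisors.

\begin{lemma}\label{lem:multiplicity}
Let $\Psi\colon G\to G$ be a dominant morphism and $W$ a prime divisor with
$\Psi^{-1}(W)=W$. Then $\Psi^*W=qW$, where $q$ is a power of $p$.
\end{lemma}

\begin{proof}
We have $\Psi^*W=qW$, where $q$ is the ramification index of $\Psi$ along $W$.
Factor $\Psi$ as $G\to G/(\ker\Psi_0)^0\to G$. The second map is \'etale, so
its ramification indices are $1$. The first is purely inseparable, say of
degree $p^n$. Its ramification indices divide $p^n$, because the $p^n$-th
power of a uniformizer lies in the smaller function field.
\end{proof}

View an effective divisor $D$ on an abelian variety $A$ as a closed subscheme.
Its stabilizer $\Stab(D)$ is the closed subgroup scheme of $A$ whose points
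over a $K$-scheme $S$ are the $a\in A(S)$ with $T_a^*D_S=D_S$; see
\cite[Chapter~1]{MilneAG}.

\begin{lemma}\label{lem:stabilizer}
Let $h\colon A\to B$ be a surjective morphism between abelian varieties and
$E$ an effective divisor on $B$. Then $\Stab(h^*E)=h_0^{-1}(\Stab(E))$ as
group schemes.
\end{lemma}

\begin{proof}
For $a\in A(S)$ we have $T_a^*h^*E_S=h^*T_{h_0(a)}^*E_S$. Since $h$ is
faithfully flat, this equals $h^*E_S$ if and only if $T_{h_0(a)}^*E_S=E_S$.
\end{proof}

\section{Proof of Proposition~\ref{prop:divisor}}\label{sec:divisor}

Call a prime divisor of $G$ \emph{bad} if $\Phi$ is not defined at its generic
point. The set $\mathcal{S}$ of bad divisors is finite, and it is non-empty by
(B). Since $\Psi$ is finite and surjective, $Z\mapsto\Psi(Z)$ maps the set of
all prime divisors onto itself.

\begin{claim}\label{claim:bad}
If $Z$ is a prime divisor and $W=\Psi(Z)$ is bad, then $Z$ is bad.
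\end{claim}

\begin{proof}
Suppose that $\Phi$ is defined at the generic point of $Z$. Then so is
$\Psi\circ\Phi=\Phi\circ\Psi$. Let $U\subset G$ be an affine open set
containing the image of that point under this composite. For every non-zero
$h\in K[U]$,
\[
0\leqslant\ord_Z(h\circ\Phi\circ\Psi)=e\cdot\ord_W(h\circ\Phi),
\]
where $e\geqslant1$ is the ramification index of $\Psi$ along $Z$. Hence
$\Phi^*K[U]\subset\mathcal{O}_{G,W}$, so $W$ is not bad.
\end{proof}

By the claim, $\{Z:\Psi(Z)\in\mathcal{S}\}$ is a subset of the finite set
$\mathcal{S}$, and it maps onto $\mathcal{S}$. It therefore equals
$\mathcal{S}$, and $\Psi$ permutes $\mathcal{S}$. Let $k$ be the order of this
permutation and let $W\in\mathcal{S}$. Then $W$ is the only prime divisor that
$\Psi^k$ maps onto $W$. As $\Psi^{-k}(W)$ is the support of the divisor
$(\Psi^k)^*W$, we get $\Psi^{-k}(W)=W$. \qed

\section{Proof of Proposition~\ref{prop:quotient}}\label{sec:quotient}

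\subsection{The case of an abelian variety}

\begin{claim}\label{claim:abelian}
Let $\psi$ be a dominant morphism from an abelian variety $A$ to itself.
Suppose that $\psi^*D=qD$ for a non-zero effective divisor $D$ and a power $q$
of $p$. Then the conclusion of Proposition~\ref{prop:quotient} holds for
$(A,\psi)$.
\end{claim}

\begin{proof}
Let $\rho\colon A\to B=A/\Stab(D)$ be the quotient map. By descent,
$D=\rho^*E$ for an effective divisor $E$ on $B$. Since $D\neq0$, we have
$B\neq0$. By Lemma~\ref{lem:stabilizer}, $\Stab(E)=0$, so (C) applies to $E$.

Let $\Fr\colon B\to B^{(q)}$ be the relative $q$-power Frobenius homomorphism,
which is the identity if $q=1$. The twisted divisor $E^{(q)}$ has trivial
stabilizer, and $\Fr^*E^{(q)}=qE$. Hence
\[
(\rho\circ\psi)^*E=qD=(\Fr\circ\rho)^*E^{(q)}.
\]
By Lemma~\ref{lem:stabilizer}, the surjective homomorphisms $\rho\circ\psi_0$
and $\Fr\circ\rho$ have the same kernel, namely $\Stab(qD)$. So
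$\rho\circ\psi_0=\theta\circ\Fr\circ\rho$ for an isomorphism
$\theta\colon B^{(q)}\to B$. The self-map
$\varphi=T_{\rho(\psi(0))}\circ\theta\circ\Fr$ of $B$ then satisfies
\begin{equation}\label{eq:phi}
\rho\circ\psi=\varphi\circ\rho,\qquad \varphi^*E=qE,\qquad
\varphi^*K(B)=K(B)^q.
\end{equation}
Here the second equality holds because both sides pull back to $qD$ under
$\rho$, and the third because $K$ is perfect. We will take $\tau=\rho$. It
remains to show that an iterate of $\varphi$ is the identity or a Frobenius
endomorphism.

\smallskip
\emph{Suppose that $q=1$.} The automorphism $\varphi_0$ preserves the
algebraic equivalence class of $E$, so it has finite order $k$ by (C). Then
$\varphi^k$ is a translation that preserves $E$, hence the identity. This
gives (i).

\smallskip
\emph{Suppose that $q>1$.} By \eqref{eq:phi}, each $h\in K(B)$ determines a
unique $\sigma(h)\in K(B)$ with $\sigma(h)\circ\varphi=h^q$. The map $\sigma$
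is additive and injective, and $\sigma(ch)=c^q\sigma(h)$ for $c\in K$. For
$h\neq0$ we have
\[
\varphi^*\bigl(\dv\sigma(h)+3E\bigr)=q\,(\dv h+3E),
\]
so $\sigma$ preserves $V=H^0(B,\mathcal{O}_B(3E))\subset K(B)$. By (D), $V$
has a basis $y_0,\dots,y_n$ with $y_i\circ\varphi=y_i^q$. By (C), this basis
embeds $B$ in $\bP^n$, and $\varphi$ becomes the restriction of
\[
[y_0:\dots:y_n]\mapsto[y_0^q:\dots:y_n^q].
\]
Being stable under this map, the subvariety $B$ is defined over $\F_q$. Choose
$k$ such that $B$ has a point $b$ over $\F_{q^k}$, and let $G_1$ be $B$ with
its origin moved to $b$. The $q^k$-power Frobenius map $\varphi^k$ fixes $b$,
so by (A) it commutes with the group operations of $G_1$. These operations are
therefore defined over $\F_{q^k}$, and (ii) holds with $F=\varphi^k$.
\end{proof}

\subsection{Reducing to the case of an abelian variety}

Now let $G$, $\Psi$ and $W$ be as in Proposition~\ref{prop:quotient}. By
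Lemma~\ref{lem:multiplicity}, $\Psi^*W=qW$ for a power $q$ of $p$. We use the
notation of \eqref{eq:semiabelian}. Every homomorphism $\bT\to A$ is trivial,
so $\Psi_0$ restricts to an isogeny of $\bT$, and
$\pi\circ\Psi=\psi\circ\pi$ for a dominant morphism $\psi\colon A\to A$. If
the conclusion of the proposition holds for $A$ and an iterate of $\psi$, then
composing with $\pi$ gives it for $(G,\Psi)$.

Call a divisor on $G$ \emph{vertical} if none of its components dominates $A$.
Since $\pi$ is smooth with irreducible fibres, the vertical divisors are
exactly the pull-backs of divisors on $A$. If $W=\pi^*D$ is vertical, then
$\psi^*D=qD$, and Claim~\ref{claim:abelian} finishes the proof. So assume that
$W$ dominates $A$.

By Hilbert's Theorem~90, the generic fibre of $\pi$ is a trivial $\bT$-torsor.
Its coordinate ring is therefore
\[
R=K(A)[x_1^{\pm1},\dots,x_N^{\pm1}]\subset K(G),
\]
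where $x_i\circ T_t=t_ix_i$ for $t=(t_1,\dots,t_N)\in\bT(K)$. A
\emph{monomial} is an element $cx^u$ with $c\in K(A)^\times$ and
$u\in\mathbb{Z}^N$. Its \emph{weight} is $u$, viewed as a character of $\bT$.
The monomials are the eigenvectors of $\bT(K)$ in $R$. They are also the units
of $R$, that is, the non-zero rational functions on $G$ with vertical divisor.

Since $\Psi$ maps the generic fibre to itself, $\Psi^*R\subset R$. Since
$\Psi\circ T_t=T_{\Psi_0(t)}\circ\Psi$, the map $\Psi^*$ sends a monomial of
weight $u$ to a monomial of weight $u\circ\Psi_0$. Distinct weights remain
distinct, because $\Psi_0(\bT)=\bT$.

As $R$ is factorial, there is a prime element $f\in R$ such that $\dv f-W$ is
vertical. From $\Psi^*W=qW$ we see that $\mu=\Psi^*f/f^q$ has vertical
divisor, so $\mu$ is a monomial. Write $f=f_1+\dots+f_s$ as a sum of monomials
of distinct weights. Here $s\geqslant2$, since $f$ is not a unit. Because $q$
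is a power of $p$,
\[
\Psi^*f_1+\dots+\Psi^*f_s=\mu f_1^q+\dots+\mu f_s^q.
\]
On each side the terms are monomials of distinct weights. Hence
$\Psi^*f_i=\mu f_{\nu(i)}^q$ for some permutation $\nu$, and so
$\Psi^*(f_i/f_j)=(f_{\nu(i)}/f_{\nu(j)})^q$ for all $i,j$. If $k$ is the order
of $\nu$, the non-constant monomial $g=f_1/f_2$ thus satisfies
\begin{equation}\label{eq:g}
g\circ\Psi^k=g^{q^k}.
\end{equation}

If $\dv g=0$, then $g$ is a non-constant morphism $G\to\bG_m$, and it is
surjective by (A). With $\tau=g$, equation \eqref{eq:g} is (i) when $q=1$, and
is (ii) over $\F_{q^k}$ when $q>1$.

Otherwise, after replacing $g$ by $1/g$ if necessary, the divisor of zeros of
$g$ is $\pi^*D$ for a non-zero effective divisor $D$ on $A$. Since $\Psi$ is
finite, the divisor of zeros of $g\circ\Psi^k$ is
$(\Psi^k)^*\pi^*D=\pi^*(\psi^k)^*D$. So \eqref{eq:g} gives
$(\psi^k)^*D=q^kD$, and Claim~\ref{claim:abelian} applies to $\psi^k$. This
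proves Proposition~\ref{prop:quotient}. \qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Suppose that $\Phi$ is not regular. By Proposition~\ref{prop:divisor}, we may
apply Proposition~\ref{prop:quotient} to an iterate of $\Psi$. We obtain
$k\geqslant1$ and $\tau\colon G\to G_1$ satisfying (i) or (ii) for $\Psi$. In
case (i), the non-constant homomorphism $\tau_0$ satisfies
$\tau_0\circ\Psi^k=\tau_0$, contrary to the hypothesis. So (ii) holds. This is
impossible in characteristic $0$, which proves (a). In positive characteristic
it proves (b), with $\chi=\tau$ and $r=1$.

For (c), choose $\beta\in G(K)$ with $\tau(\beta)=0$. Then
$\chi=\tau\circ T_\beta$ is a homomorphism by (A), and
$\chi\circ(T_\beta^{-1}\circ\Psi\circ T_\beta)^k=F\circ\chi$. Finally, suppose
that $\Psi(0)$ is a torsion point. Then so is
$\Psi^k(0)=\sum_{i=0}^{k-1}\Psi_0^i(\Psi(0))$; let $d$ be its order.
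Subtracting from (ii) its value at $0$ gives
\[
\tau_0\circ\Psi^k-\tau_0(\Psi^k(0))=F\circ\tau_0 .
\]
Hence the surjective homomorphism $\chi=d\tau_0$ satisfies
$\chi\circ\Psi^k=F\circ\chi$. \qed

\end{document}
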